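\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Linop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\wedge_\theta}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\emphdef}[1]{\textbf{\boldmath #1\unboldmath}}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dist}{dist}
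\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newlist{alenum}{enumerate}{1}
\setlist[alenum]{label=\textup{(\alph*)},ref=\textup{(\alph*)},itemsep=0em,topsep=1ex}
\newlist{romanenum}{enumerate}{1}
\setlist[romanenum]{label=\textup{(\roman*)},ref=\textup{(\roman*)},itemsep=0em,topsep=1ex}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Disjoint operator ranges in von Neumann algebras]{A sharp form of von Neumann's theorem on disjoint domains in arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
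Ter Elst and Sauter characterised the operator ranges $\cR$ in a Hilbert space for which $U\cR\cap\cR=\{0\}$ for some unitary operator $U$. We treat the ranges $\cR$ and $\cS$ of two elements of an arbitrary von Neumann algebra $\cM$. There is a unitary $U\in\cM$ with $U\cR\cap\cS=\{0\}$ if and only if $P\precsim I-Q$ and $Q\precsim I-P$ for all projections $P,Q\in\cM$ with ranges in $\cR$ and $\cS$, respectively.

Moreover, we compute the exact distance from any given unitary to the set of all such $U$. If this set is not empty, then it is strongly dense, and it is either norm dense or has covering radius $\sqrt2$. We also extend Schm\"udgen's theorem and characterise the countable families of ranges that can be made linearly independent.
\end{abstract}

\maketitle

\section{Introduction}

Two opposite phenomena for domains of unbounded operators go back to von Neumann. The domains of two self-adjoint operators affiliated with a finite factor always have a dense intersection~\cite{MvN36}. In contrast, the domain of any unbounded self-adjoint operator in a separable Hilbert space is disjoint from one of its unitary images~\cite[Satz~18]{vN29}. Here two vector subspaces are called disjoint if their intersection is $\{0\}$. Dixmier~\cite{Dix49} recast the second result in terms of operator ranges, see also~\cite[Theorem~3.6]{FW71}. Ter Elst and Sauter found the form that it takes without separability.

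\begin{theorem}[{\cite[Theorem~4.6]{ES16}}]\label{thm:ES}
An operator range $\cR$ in a Hilbert space $H$ is disjoint from $U\cR$ for some unitary operator $U$ if and only if $\dim K\le\dim K^\perp$ for all closed subspaces $K\subset\cR$.
\end{theorem}

Our main result, Theorem~\ref{thm:main}, strengthens this in three respects. It deals with two different ranges $\cR$ and $\cS$. It holds in every von Neumann algebra $\cM$, with no assumption on the type, the centre or the size of $\cM$, and so it covers both phenomena above. Finally, it is quantitative: it gives the distance from an arbitrary unitary to the set
\begin{equation}\label{eq:G}
  \cG(\cR,\cS):=\{U\in\cM : U\text{ is unitary and }U\cR\cap\cS=\{0\}\}.
\end{equation}
We are not aware of such a formula even in the classical setting. If $A$ and $B$ are unbounded self-adjoint operators in a separable Hilbert space and $\cM=\Linop(H)$, then it becomes
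\begin{equation}\label{eq:classical}
  \dist\bigl(I,\cG(D(A),D(B))\bigr)
  =\Bigl(2-2\lim_{n\to\infty}\norm[\big]{\one_{(n,\infty)}(\abs B)\,\one_{(n,\infty)}(\abs A)}\Bigr)^{1/2}.
\end{equation}

Several refinements of von Neumann's theorem are known for $\cM=\Linop(H)$. In the separable case Schm\"udgen~\cite[Theorem~5.1]{Sch83} found a projection whose range and kernel are both disjoint from a given nonclosed domain, and this was developed in~\cite{AZ15}. Further conditions that are equivalent to the one in Theorem~\ref{thm:ES} were given for dense ranges by Arlinski\u{\i}~\cite[Theorem~5.1]{Arl15} and Niemiec~\cite[Section~3]{Nie20}. For two ranges a sufficient condition is in~\cite[Corollary~4.4]{ES16}. Israel~\cite{Isr04} proved that $\cG(\cR,\cR)$ is a dense $G_\delta$ set if $\cR$ is the range of a compact operator. Norm density was extended to a larger class of ranges in~\cite[Corollary~5.4]{ES16}, and was shown to fail in general in~\cite[Example~5.6]{ES16}.

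For von Neumann algebras, Ghosh and Nayak~\cite{GN23} studied the lattice of ranges. By transfer from $\Linop(H)$ they showed that every properly infinite algebra has some pair of affiliated positive operators with disjoint domains~\cite[Theorem~8.2]{GN23}. Corollary~\ref{cor:domains} decides for any given pair whether the domains can be made disjoint. Banach spaces, for which we refer to~\cite{CS98}, are not considered here.

The proof of Theorem~\ref{thm:ES} in~\cite{ES16} enlarges $\cR$ to a direct sum of copies of a fixed compact range. Our argument is different and uses neither that result nor von Neumann's. It does borrow the spectral description of ranges from~\cite{Dix49,FW71}, the direct rotation of Davis~\cite{Dav58} and index arguments in the spirit of Breuer~\cite{Bre68}. An orthogonalisation result like Proposition~\ref{prop:orth} was obtained for infinite factors by Hadwin, Ma and Shen~\cite[Lemmas~2.9--2.11]{HMS24}. We need it for all von Neumann algebras and include a proof.

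The paper is arranged as follows. Section~\ref{sec:ce} contains two examples that indicate what a general criterion has to look like. Section~\ref{sec:or} provides the tools on projections and ranges. The main theorem is proved in Section~\ref{sec:main}. We apply it to questions of density in Section~\ref{sec:dens}, and we treat countable families in Section~\ref{sec:fam}.

Throughout, $\cM$ is a von Neumann algebra on a complex Hilbert space $H\neq\{0\}$ and $\cU$ is its unitary group. Projections belong to $\cM$ unless stated otherwise, $P^\perp:=I-P$, and $s(T)$ is the projection onto $\clos{\rg T}$. The symbols $\sim$ and $\precsim$ denote Murray--von Neumann equivalence and subequivalence. Direct sums of projections are compared in $\cM\mathbin{\bar\otimes}\Linop(\ell^2)$, which contains $\cM$ and $M_2(\cM)$ as corners. We write $\infty P$ for the direct sum of $\aleph_0$ copies of $P$. The zero projection counts both as finite and as properly infinite. Distances and closures in $\cU$ refer to the operator norm, and $\dist(V,\emptyset)=\infty$. We assume familiarity with comparison theory as in~\cite[Chapter~6 and Sections~8.2--8.4]{KR86}.

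\section{Two counterexamples}\label{sec:ce}

Once $U$ has to lie in $\cM$, the Hilbert space dimension is no longer the relevant invariant.

\begin{example}
Let $\cM$ be a factor of type II$_\infty$ on a separable space, with trace $\tau$. Choose pairwise orthogonal nonzero projections $E_n$ with $\sum\tau(E_n)<\infty$. Then $A:=\sum nE_n$ is unbounded and self-adjoint, so $D(A)$ satisfies the condition in Theorem~\ref{thm:ES}. The projection $P$ onto $\ker A$ is infinite and $P^\perp$ is finite. Hence for every $U\in\cU$ the operator $P^\perp U$ fails to be injective on $PH$. Therefore $UD(A)\cap D(A)\supset UPH\cap PH\ne\{0\}$.
\end{example}

For two ranges a single inequality does not suffice, even if $\cM=\Linop(H)$.

\begin{example}
Let $\cR=H=\ell^2(\NN)$ and let $\cS$ be one-dimensional. Then $\dim K\le\dim L^\perp$ for all closed subspaces $K\subset\cR$ and $L\subset\cS$, but $\cG(\cR,\cS)=\emptyset$.
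\end{example}

\section{Projections and operator ranges}\label{sec:or}

We first list the facts from comparison theory that will be used.

\begin{proposition}\label{prop:cmp}
\begin{alenum}
\item\label{c:inj} If $T\in\cM$ is injective on $PH$ and $TPH\subset QH$, then $P\precsim Q$. If $P\precsim Q\precsim P$, or if $\norm{P-Q}<1$, then $P\sim Q$.
\item\label{c:sup} One has $\bigvee_nP_n\precsim\bigoplus_nP_n$ for every sequence of projections.
\item\label{c:inf} If $P$ is properly infinite, then $P\sim\infty P$. If in addition $P=P_1+P_2$, then there is a central projection $Z$ with $ZP_1\sim ZP$ and $Z^\perp P_2\sim Z^\perp P$.
\item\label{c:fin} If $P_1\oplus P_2\precsim Q_1\oplus Q_2$, the right-hand side is finite and $P_1\sim Q_1$, then $P_2\precsim Q_2$. Equivalent finite projections are unitarily equivalent.
\item\label{c:up} If $P_n\uparrow P$ and $P_n\precsim Q$ for all $n\in\NN$, then $P\precsim Q$.
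\item\label{c:down} If $Q_n\downarrow Q$, some $Q_n$ is finite and $P\precsim Q_n$ for all $n\in\NN$, then $P\precsim Q$.
\end{alenum}
\end{proposition}
\begin{proof}
Statements~\ref{c:inj}--\ref{c:fin} are standard consequences of the polar decomposition, Kaplansky's formula, the halving lemma, the comparison theorem and the existence of the centre-valued trace, see~\cite{KR86}. Statement~\ref{c:down} follows from the normality of that trace on a finite corner $Q_n\cM Q_n$. In~\ref{c:up} we may assume that $Q$ is either properly infinite or finite. In the first case $P\precsim\infty Q\sim Q$. In the second case~\ref{c:fin} allows us to choose successively orthogonal subprojections of $Q$ that are equivalent to $P_1$, $P_2-P_1$, $P_3-P_2,\dots$
\end{proof}

\begin{definition}
An \emphdef{$\cM$-range} is a space $\cR=\rg T$ with $T\in\cM$. We denote by $\cP(\cR)$ the set of projections $P\in\cM$ with $PH\subset\cR$. An increasing sequence $(P_n)$ in $\cP(\cR)$ \emphdef{exhausts} $\cR$ if $\norm{P_n^\perp T}\to0$.
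\end{definition}

If $S,T\in\cM$ and $\rg S\subset\rg T$, then Douglas' lemma~\cite[Theorem~2.1]{FW71} gives a unique bounded operator $X$ with $S=TX$ and $\rg X\perp\ker T$. By uniqueness $X\in\cM$. So the definition does not depend on $T$. Moreover, if $(P_n)$ exhausts $\cR$, then $P_n\uparrow s(T)$ and
\begin{equation}\label{eq:exh}
  \norm{P_n^\perp P}\to0\quad\text{for all }P\in\cP(\cR).
\end{equation}
One can always take $T\ge0$, and then $P_n:=\one_{(1/n,\infty)}(T)$ defines an exhausting sequence. If $A$ is closed, densely defined and affiliated with $\cM$, then $D(A)=\rg(I+\abs A)^{-1}$ is exhausted by $(\one_{[0,n]}(\abs A))$.

Sums of $\cM$-ranges are $\cM$-ranges, since $\rg S+\rg T=\rg(SS^*+TT^*)^{1/2}$ by~\cite[Theorem~2.2]{FW71}. So are intersections: if $(N_{ij})\in M_2(\cM)$ is the projection onto $\{(x,y):Sx=Ty\}$, then $\rg S\cap\rg T=\rg SN_{11}+\rg SN_{12}$. We use the notation~\eqref{eq:G} for $\cM$-ranges, and note that $\cG(V\cR,\cS)=\cG(\cR,\cS)V^*$ for all $V\in\cU$.

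\begin{remark}\label{rem:central}
An $\cM$-range is invariant under central projections. So if $(Z_k)$ is a partition of $I$ into central projections, then two $\cM$-ranges are disjoint precisely if their components in each $Z_kH$ are disjoint. Hence the unitaries and projections that we seek can be constructed in each $\cM Z_k$ separately and then added up. Given countably many projections, one can choose the partition such that on each summand either one of them is finite or all of them are properly infinite.
\end{remark}

Next we introduce the part of a projection that lies within a given angle of another one.

\begin{definition}
For projections $P,Q$ and $\theta\in[0,\frac\pi2]$ set
\[
  P\wt Q:=P\,\one_{[0,\sin\theta]}(\abs{Q^\perp P})=P\,\one_{[\cos\theta,1]}(\abs{QP}).
\]
The pair $(P,Q)$ is \emphdef{$\theta$-balanced} if
\[
  P\wt Q\precsim Q^\perp\wt P^\perp\qquad\text{and}\qquad Q\wt P\precsim P^\perp\wt Q^\perp.
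\]
\end{definition}

Thus $P\wedge_0Q=P\wedge Q$ and $P\wedge_{\pi/2}Q=P$. In particular, $(P,Q)$ is $\frac\pi2$-balanced if and only if $P\precsim Q^\perp$ and $Q\precsim P^\perp$.

\begin{lemma}\label{lem:angle}
Let $P,Q$ be projections, $Y:=Q^\perp P$ and $\theta\in[0,\frac\pi2]$.
\begin{alenum}
\item\label{a:mon} If $P\le P'$ and $Q\le Q'$, then $P\wt Q\precsim P'\wt Q'$.
\item\label{a:sym} If $\theta<\frac\pi2$, then $P\wt Q\sim Q\wt P$.
\item\label{a:large} The projections $P-P\wt Q=\one_{(\sin\theta,1]}(\abs Y)$ and $Q^\perp-Q^\perp\wt P^\perp=\one_{(\sin\theta,1]}(\abs{Y^*})$ are equivalent.
\item\label{a:small} One has $P\wt Q-P\wedge Q\sim Q^\perp\wt P^\perp-P^\perp\wedge Q^\perp$.
\end{alenum}
\end{lemma}
\begin{proof}
A nonzero vector $x$ in the range of $P\wt Q$ satisfies $\norm{Q'x}\ge\cos\theta\,\norm x$. So it is not in the range of $P'-P'\wt Q'$. Hence $P'\wt Q'$ is injective on the range of $P\wt Q$, which gives~\ref{a:mon}. The other statements follow from the polar decompositions of $QP$ and $Y$. The two projections in~\ref{a:small} are the spectral projections of $\abs Y$ and $\abs{Y^*}$ for $(0,\sin\theta]$.
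\end{proof}

\begin{lemma}\label{lem:path}
Let $P,G$ be projections and let $(X_t)_{t\in[0,1]}$ be a norm continuous path in $G\cM P$ with $\rg X_t=GH$ for all $t$. Then the projections onto $PH\cap\ker X_0$ and $PH\cap\ker X_1$ are equivalent.
\end{lemma}
\begin{proof}
The projection onto $PH\cap\ker X_t$ is $P-X_t^*(X_tX_t^*)^{-1}X_t$, with the inverse taken in $G\cM G$. It is norm continuous in $t$. Now use Proposition~\ref{prop:cmp}\,\ref{c:inj}.
\end{proof}

The rest of this section shows that countably many properly infinite subspaces can be made orthogonal by shrinking them, with no loss in the sense of comparison theory.

\begin{lemma}\label{lem:shrink}
Let $E$ be a properly infinite projection and $Y\in\cM$. Then there is a decreasing sequence of projections $E_i\le E$ such that $E_i\sim E$ for all $i$ and $s(YE_i)\downarrow0$.
\end{lemma}
\begin{proof}
We may assume that $Y=YE$. Set $G_j:=\one_{(1/j,\infty)}(\abs Y)\le E$. By Proposition~\ref{prop:cmp}\,\ref{c:inf} there is a central partition such that on each summand either $E-G_j\sim E$ for all $j$, or $G_j\sim E$ for some $j$. It suffices to treat these two cases.

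In the first case take $E_i:=E-G_i$. Then $s(YE_i)=\one_{(0,1/i]}(\abs{Y^*})\downarrow0$. In the second case write $G_j=\sum_{m=1}^\infty F_m$ with $F_m\sim E$ and take $E_i:=\sum_{m\ge i}F_m$. Since $Y$ is bounded below on $G_jH$, the spaces $YE_iH$ are closed and their intersection is $\{0\}$.
\end{proof}

\begin{proposition}\label{prop:orth}
Let $E$ be a properly infinite projection and let $\cX_1,\cX_2,\dots$ be finite subsets of $\cM$. Then there are $S_n\in E\cM E$ with $S_n^*S_n=E$ such that $\rg XS_m\perp\rg X'S_n$ whenever $m\ne n$, $X\in\cX_m$ and $X'\in\cX_n$.
\end{proposition}
\begin{proof}
Set $\cY_{m,n}:=\{EX^*X'E:X\in\cX_m,\ X'\in\cX_n\}$, so that $\cY_{m,n}^*=\cY_{n,m}$. Passing to $E\cM E$ we may assume that $E=I$. It suffices to find projections $E_n\sim I$ with $E_m\cY_{m,n}E_n\subset\{0\}$ for all $m\ne n$.

\textit{Step 1:} Suppose that $\cM$ is $\sigma$-finite.\\
Let $\varphi$ be a faithful normal state and let $\nu\colon\NN\to\NN$ take each value infinitely often. We construct isometries $T_l$ and projections $F_l$ such that $\varphi(F_l^\perp)\le2^{-l}$ and
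\begin{equation}\label{eq:orth}
  F_iT_i^*YT_l=0\quad\text{for all $i<l$ and $Y\in\cY_{\nu(i),\nu(l)}\cup\{I\}$.}
\end{equation}
At stage $l$ the isometries $T_1,\dots,T_{l-1}$ and provisional values of $F_1,\dots,F_{l-1}$ are given. Start with $G:=I$ and run through the pairs $(i,Y)$ in~\eqref{eq:orth}, say $N$ in number. For each pair use Lemma~\ref{lem:shrink} to replace $G$ by a subprojection, still equivalent to $I$, such that $F:=s(F_iT_i^*YG)$ satisfies $\varphi(F)\le2^{-l}/N$. Then replace $F_i$ by $F_i-F$. Now $F_iT_i^*YG=0$, and this remains true when $F_i$ and $G$ are decreased later. At the end of the stage choose an isometry $T_l$ with $T_lT_l^*=G$, and give $F_l$ the provisional value $I$. The provisional values of $F_i$ decrease to a projection $F_i$ with $\varphi(F_i^\perp)\le\sum_{l>i}2^{-l}=2^{-i}$, and~\eqref{eq:orth} holds.

By~\eqref{eq:orth} the projections $T_lF_lT_l^*$ are pairwise orthogonal. Set $E_n:=\sum_{\nu(l)=n}T_lF_lT_l^*$. Then~\eqref{eq:orth} and its adjoint give $E_m\cY_{m,n}E_n\subset\{0\}$ for $m\ne n$. Since $\varphi$ is faithful, $\bigvee_{\nu(l)=n}F_l=I$. So $I\precsim E_n$ by Proposition~\ref{prop:cmp}\,\ref{c:sup}.

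\textit{Step 2:} The general case.\\
The set $\cY:=\bigcup_{m,n}\cY_{m,n}$ is countable and self-adjoint. Let $(G_\alpha)$ be a maximal orthogonal family of nonzero, $\sigma$-finite, properly infinite projections that commute with $\cY$. We claim that $G:=I-\sum G_\alpha$ is finite.

If not, $G$ majorises an infinite orthogonal sequence of nonzero equivalent projections. After shrinking them we may assume that they are $\sigma$-finite. Their sum $F$ is $\sigma$-finite and properly infinite. Let $F'$ be the supremum of $F$ and all $s(WF)$, where $W$ runs through the finite products of elements of $\cY$. Then $F\le F'\le G$ and $F'$ commutes with $\cY$. Since $s(WF)\precsim F$, the projection $F'$ is $\sigma$-finite and has the same central support as $F$. So it is properly infinite, which contradicts maximality.

Hence $\sum G_\alpha\sim I$ by Proposition~\ref{prop:cmp}\,\ref{c:inf}. Apply Step~1 in each $G_\alpha\cM G_\alpha$ to the sets $G_\alpha\cY_{m,n}$, and sum the resulting projections over $\alpha$.
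\end{proof}

\section{Von Neumann's theorem for general von Neumann algebras}\label{sec:main}

We begin with the unitaries near the identity. Given a projection $E$, we call a sequence $(W_n)$ in $\cM$ \emphdef{$E$-orthonormal} if $W_m^*W_n=\delta_{mn}E$ for all $m,n$. It \emphdef{escapes} the $\cM$-range $\rg T$ if $\norm{W_n^*T}\to0$. By Douglas' lemma this depends only on $\rg T$, and a sequence that escapes two $\cM$-ranges also escapes their sum.

\begin{lemma}\label{lem:proj}
Let $\cC\subset\cT$ be $\cM$-ranges and let $R$ be the projection onto $\clos\cC$. Suppose that $R\precsim E$ and that some $E$-orthonormal sequence $(W_n)$ escapes $\cT$. Then there is a projection $\Pi\in\cM$ such that
\[
  \Pi H\cap\cT=\{0\},\qquad\Pi^\perp H\cap\cC=\{0\}\qquad\text{and}\qquad\Pi H\subset\cC+\bigoplus_nW_nH.
\]
\end{lemma}
\begin{proof}
Multiplying the $W_n$ on the right by a partial isometry we may assume that $E=R$. Write $\cT=\rg T$ and $\cC=\rg C$ with $T,C\in\cM$ and $0\le C\le I$. From the sequence select distinct terms $W_{j,n}$, indexed by $j,n\in\NN$, with $\norm{W_{j,n}^*T}\le4^{-j-n}$. Set $X_j:=\sqrt3\sum_n2^{-n}W_{j,n}$. Then $(X_j)$ is $R$-orthonormal and $\norm{X_j^*T}\le4^{-j}$. Define $\Phi\colon\ell^2(\NN;RH)\to H$ by
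\[
  \Phi\xi:=\sum_{j=1}^\infty X_j\xi_j+C\sum_{j=1}^\infty2^{-j}\xi_j.
\]
Then $\norm{\Phi\xi}\ge(1-3^{-1/2})\norm\xi$. So $\rg\Phi$ is closed. It is invariant under the commutant $\cM'$, and hence the projection $\Pi$ onto it belongs to $\cM$. The last assertion is clear.

Suppose that $\Phi\xi\in\cT$. Then $\sum_jX_j\xi_j=Tz$ for some $z\in H$, because $\cC\subset\cT$. Applying $W_{j,n}^*$ gives $\sqrt3\,2^{-n}\norm{\xi_j}\le4^{-j-n}\norm z$ for all $j$ and $n$. So $\xi=0$.

Next let $y\in\cC$ be orthogonal to $\rg\Phi$. Then $X_j^*y+2^{-j}Cy=0$ for all $j$. Writing $y=Tz$ we obtain $2^{-j}\norm{Cy}\le4^{-j}\norm z$ for all $j$. Hence $y\in\ker C\cap\rg C=\{0\}$.
\end{proof}

\begin{proposition}\label{prop:local}
For $\cM$-ranges $\cR$ and $\cS$ the following are equivalent:
\begin{romanenum}
\item\label{l:clos} $I\in\clos{\cG(\cR,\cS)}$.
\item\label{l:cmp} $F\precsim G^\perp$ for all $F\in\cP(\cR\cap\cS)$ and $G\in\cP(\cR+\cS)$.
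\item\label{l:proj} There is a projection $\Pi\in\cM$ with $\Pi H\cap(\cR+\cS)=\{0\}$ and $\Pi^\perp H\cap\cR\cap\cS=\{0\}$.
\end{romanenum}
If $\Pi$ is as in~\ref{l:proj}, then $e^{it\Pi}\in\cG(\cR,\cS)$ for all $t\in\RR\setminus2\pi\ZZ$.
\end{proposition}
\begin{proof}
`\ref{l:proj}$\Rightarrow$\ref{l:clos}': It suffices to prove the last assertion. Let $x\in\cR$ and suppose that $e^{it\Pi}x=x+(e^{it}-1)\Pi x\in\cS$. Then $\Pi x\in\cR+\cS$, so $\Pi x=0$. Hence $x\in\Pi^\perp H\cap\cR\cap\cS=\{0\}$.

`\ref{l:clos}$\Rightarrow$\ref{l:cmp}': Write $\cR=\rg S$ and $\cS=\rg T$ with positive $S,T\in\cM$. For $U\in\cU$ define
\begin{equation}\label{eq:XU}
  X_U\colon s(S)H\oplus s(T)H\to H,\qquad X_U(x,y):=USx+Ty,
\end{equation}
and regard it as an element of $M_2(\cM)$. Then $U\in\cG(\cR,\cS)$ if and only if $X_U$ is injective. Let $N_U$ be the projection onto the kernel of $GX_U$ in $s(S)H\oplus s(T)H$. The operator $GX_I$ maps onto $GH$, and so does $GX_U$ for all $U$ near $I$. By Lemma~\ref{lem:path}, applied in $M_2(\cM)$, one has $N_U\sim N_I$ for all $U$ near $I$. Choose such a $U$ in $\cG(\cR,\cS)$. Then $X_U$ maps the range of $N_U$ injectively into $G^\perp H$. So $N_I\precsim G^\perp$. Finally, $F=SA=TB$ with $A\in s(S)\cM$ and $B\in s(T)\cM$. The map $x\mapsto(Ax,-Bx)$ sends $FH$ injectively into $\ker X_I$. Hence $F\precsim N_I$.

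`\ref{l:cmp}$\Rightarrow$\ref{l:proj}': Let $R$ be the projection onto $\clos{\cR\cap\cS}$ and let $(G_n)$ exhaust $\cT:=\cR+\cS$. Then $R\precsim G_n^\perp$ for all $n$ by Proposition~\ref{prop:cmp}\,\ref{c:up}. By Remark~\ref{rem:central} there are two cases to consider.

\textit{Case 1:} Some $G_n^\perp$ is finite.\\
By Proposition~\ref{prop:cmp}\,\ref{c:down} there is a $W\in\cM$ with $W^*W=R$ and $\rg W\perp\cT$. Let $\Pi$ be the projection onto the closed subspace $\{x+Wx:x\in RH\}$. If $x\in RH$ and $x+Wx\in\cT$, then $Wx\in\clos\cT\cap\cT^\perp$ and so $x=0$. If $y\in RH$ is orthogonal to $y+Wy$, then $y=0$. This proves~\ref{l:proj}.

\textit{Case 2:} All $G_n^\perp$ are properly infinite.\\
Then $\infty R\precsim G_n^\perp$ for all $n$. In particular there is a projection $E\in\cM$ with $E\sim\infty R$, and $E$ is properly infinite. Choose $W_n\in\cM$ with $W_n^*W_n=E$ and $G_nW_n=0$. By Proposition~\ref{prop:orth} we can arrange that $(W_n)$ is $E$-orthonormal. It escapes $\cT$, so Lemma~\ref{lem:proj} applies with $\cC=\cR\cap\cS$.
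\end{proof}

The next lemma is responsible for the lower bound in the distance formula.

\begin{lemma}\label{lem:nec}
Let $P,Q$ be projections and $U\in\cG(PH,QH)$. Then $(P,Q)$ is $\frac\pi2$-balanced. If $\theta\in(0,\frac\pi2)$ and $\norm{U-I}<2\sin\frac\theta2$, then $(P,Q)$ is $\theta$-balanced.
\end{lemma}
\begin{proof}
The operator $Q^\perp U$ is injective on $PH$, and $P^\perp U^*$ is injective on $QH$. This gives the first statement.

For the second write $U=e^{iB}$ with $B=B^*\in\cM$ and $\alpha:=\norm B<\theta$. Set $G:=Q^\perp-Q^\perp\wt P^\perp$ and $X_t:=Ge^{itB}P$ for $t\in[0,1]$. We use the metric $\arccos\operatorname{Re}(x\mid y)$ on the unit sphere of $H$. A unit vector $x\in GH$ has distance at least $\theta$ from all unit vectors in $P^\perp H$, and distance at most $\alpha$ from $e^{-itB}x$. Therefore
\[
  \norm{X_t^*x}=\norm{Pe^{-itB}x}\ge\sin(\theta-\alpha)>0.
\]
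So $\rg X_t=GH$ for all $t$. By Lemma~\ref{lem:angle}\,\ref{a:large} the projection onto $PH\cap\ker X_0$ is $P\wt Q$. On the other hand, $Q^\perp U$ maps $PH\cap\ker X_1$ injectively into $(Q^\perp-G)H$. Hence $P\wt Q\precsim Q^\perp\wt P^\perp$ by Lemma~\ref{lem:path}. The other inequality follows from Lemma~\ref{lem:angle}\,\ref{a:sym}.
\end{proof}

For the upper bound we need one lemma for the finite part of the problem and one for the properly infinite part.

\begin{lemma}\label{lem:finite}
Let $P_n\uparrow P$ and $Q_n\uparrow Q$ be projections and $\theta\in(0,\frac\pi2]$. Suppose that all pairs $(P_n,Q_n)$ are $\theta$-balanced and that $F:=Q_k^\perp\wt P_k^\perp$ is finite for some $k$. Then $P\wedge Q\precsim P^\perp\wedge Q^\perp$.
\end{lemma}
\begin{proof}
Write $P_\infty:=P$, $Q_\infty:=Q$ and $G_n:=P_n^\perp\wedge Q_n^\perp$. If $k\le n<\infty$, then $Q_n^\perp\wt P_n^\perp$ is finite by Lemma~\ref{lem:angle}\,\ref{a:mon}. So Lemma~\ref{lem:angle}\,\ref{a:small} and Proposition~\ref{prop:cmp}\,\ref{c:fin} give
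\begin{equation}\label{eq:fin1}
  P_n\wedge Q_n\precsim G_n\qquad(k\le n<\infty).
\end{equation}
Since $\sin\theta>0$, Lemma~\ref{lem:angle}\,\ref{a:large} shows that $(Q_k^\perp-F)H\subset\rg Q_k^\perp P_k$. Hence $F^\perp H\subset P_kH+Q_kH$.

Let $\Sigma(x,y):=x+y$, and for $k\le n\le\infty$ set $H_n:=P_nH\oplus Q_nH$. Let $K_n\le N_n$ be the projections in $M_2(\cM)$ onto $H_n\cap\ker\Sigma$ and $H_n\cap\ker F^\perp\Sigma$. Clearly $K_n\sim P_n\wedge Q_n$. As $F^\perp H\subset\Sigma H_n$, one has $\Sigma H_n=F^\perp H\oplus\rg\Sigma N_n$, and the closure of this space is $G_n^\perp H$. Thus $G_n\le F$ and $s(\Sigma N_n)=F-G_n$. By the polar decomposition,
\begin{equation}\label{eq:fin2}
  N_n-K_n\sim F-G_n\qquad(k\le n\le\infty).
\end{equation}
Adding~\eqref{eq:fin1} and~\eqref{eq:fin2} yields $N_n\precsim F$ for $k\le n<\infty$.

Let $\rho\colon F^\perp H\to H_k$ be a bounded operator with $\Sigma\rho y=y$ for all $y\in F^\perp H$. If $h\in\rg N_\infty$ and $h_n:=(P_n\oplus Q_n)h$, then $h_n-\rho F^\perp\Sigma h_n$ belongs to $\rg N_n$ and converges to $h$. So $N_n\uparrow N_\infty$, and $N_\infty\precsim F$ by Proposition~\ref{prop:cmp}\,\ref{c:up}. Cancelling~\eqref{eq:fin2} for $n=\infty$ we obtain $K_\infty\precsim G_\infty$.
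\end{proof}

\begin{lemma}\label{lem:rot}
Let $E$ be a projection, $\theta\in[0,\frac\pi2]$ and $V,W\in\cM$. Suppose that $V^*V=W^*W=E$ and that $C:=V^*W$ is self-adjoint with $C\ge(\cos\theta)E$. Then there is an $O\in\cU$ such that $OV=W$, $\norm{O-I}\le2\sin\frac\theta2$ and $O$ is the identity on the range of $(s(V)\vee s(W))^\perp$.
\end{lemma}
\begin{proof}
One has $(V+W)^*(V+W)=2E+2C$, which is invertible in $E\cM E$. Set $X:=(V+W)(2E+2C)^{-1/2}$. Then $X^*X=E$, and we define
\[
  O:=(2XX^*-I)(2VV^*-I)\in\cU.
\]
The last assertion is clear. Since $(V+W)^*(V-W)=0$, one has $XX^*V=\frac12(V+W)$ and so $OV=W$. Moreover, $V^*X=(\frac12(E+C))^{1/2}\ge(\cos\frac\theta2)E$. Hence $(I-XX^*)VV^*$ and $(I-VV^*)XX^*$ have norm at most $\sin\frac\theta2$. The larger of these two norms is $\norm{XX^*-VV^*}=\frac12\norm{O-I}$.
\end{proof}

The following proposition contains the main construction.

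\begin{proposition}\label{prop:suff}
Let $(P_n)$ and $(Q_n)$ exhaust the $\cM$-ranges $\cR$ and $\cS$, and let $\theta\in(0,\frac\pi2]$. Suppose that $(P_n,Q_n)$ is $\theta$-balanced for all $n$. Then there is a sequence $(U_j)$ in $\clos{\cG(\cR,\cS)}$ such that $\norm{U_j-I}\le2\sin\frac\theta2$ for all $j$ and $U_j\to I$ strongly.
\end{proposition}
\begin{proof}
Set $F_n:=Q_n^\perp\wt P_n^\perp$ and $F_n':=P_n^\perp\wt Q_n^\perp$. By Remark~\ref{rem:central} it suffices to treat two cases.

\textit{Case 1:} Some $F_n$ or some $F_n'$ is finite.\\
Let $P$ and $Q$ be the projections onto $\clos\cR$ and $\clos\cS$. Then $P\wedge Q\precsim P^\perp\wedge Q^\perp$ by Lemma~\ref{lem:finite}, with the roles of the ranges exchanged if necessary. This implies Condition~\ref{l:cmp} in Proposition~\ref{prop:local}. So we can take $U_j=I$.

\textit{Case 2:} All $F_n$ and $F_n'$ are properly infinite.\\
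Let $R$ be the projection onto $\clos{\cR\cap\cS}$. We proceed in three steps.

\textit{Step 1:} We show that $R\precsim F_n$ and $R\precsim F_n'$ for all $n$.\\
Let $G\in\cP(\cR\cap\cS)$ and choose $\eps>0$ with $2\eps<(1-\eps)\sin\theta$. By~\eqref{eq:exh} there is an $m\ge n$ with $\norm{P_m^\perp G}\le\eps$ and $\norm{Q_m^\perp G}\le\eps$. If $x\in GH$ and $(P_m\wt Q_m)x=0$, then
\[
  (1-\eps)\sin\theta\,\norm x\le\sin\theta\,\norm{P_mx}\le\norm{Q_m^\perp P_mx}\le\norm{Q_m^\perp x}+\norm{P_m^\perp x}\le2\eps\norm x,
\]
so $x=0$. Hence $G\precsim P_m\wt Q_m\precsim F_m\precsim F_n$, by the hypothesis and Lemma~\ref{lem:angle}\,\ref{a:mon}. Now Proposition~\ref{prop:cmp}\,\ref{c:up} gives $R\precsim F_n$. By symmetry $R\precsim F_n'$.

It follows that there is a properly infinite projection $E\in\cM$ with $E\sim\infty R$, and that $E\precsim F_n$ and $E\precsim F_n'$ for all $n$.

\textit{Step 2:} We construct $U_j$.\\
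For each $n$ there are $V_n,W_n\in\cM$ with
\begin{equation}\label{eq:VW}
  V_n^*V_n=W_n^*W_n=E,\qquad P_nV_n=Q_nW_n=0,\qquad V_n^*W_n=W_n^*V_n\ge(\cos\theta)E.
\end{equation}
Indeed, choose $W_n$ with $W_n^*W_n=E$ and $s(W_n)\le F_n$. If $\theta<\frac\pi2$, let $P_n^\perp Q_n^\perp=J\abs{P_n^\perp Q_n^\perp}$ be the polar decomposition. Then $J$ is isometric on $F_nH$, and $V_n:=JW_n$ satisfies
\[
  W_n^*V_n=W_n^*Q_n^\perp P_n^\perp JW_n=W_n^*\abs{P_n^\perp Q_n^\perp}W_n\ge(\cos\theta)E.
\]
If $\theta=\frac\pi2$, choose $V_n$ with $V_n^*V_n=E$ and $s(V_n)\le F_n'=P_n^\perp$. Then apply Proposition~\ref{prop:orth} to the two sets $\{V_n\}$ and $\{W_n\}$ to arrange that $V_n^*W_n=0$.

The relations~\eqref{eq:VW} are preserved if $V_n$ and $W_n$ are multiplied on the right by the same isometry in $E\cM E$. So by Proposition~\ref{prop:orth} with $\cX_n=\{V_n,W_n\}$ we may assume that the projections $L_n:=s(V_n)\vee s(W_n)$ are pairwise orthogonal. Let $O_n$ be the unitary that Lemma~\ref{lem:rot} provides for $V_n$ and $W_n$, and set
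\[
  U_j:=I+\sum_{n\ge j}(O_n-I).
\]
As $O_n-I\in L_n\cM L_n$, the operator $U_j$ is unitary, $\norm{U_j-I}\le2\sin\frac\theta2$ and $U_j\to I$ strongly.

\textit{Step 3:} We show that $U:=U_j\in\clos{\cG(\cR,\cS)}$.\\
Write $\cR=\rg S$ and $\cS=\rg T$ with $S,T\in\cM$. For $n\ge j$ one has $UV_n=W_n$, and so $\norm{W_n^*US}=\norm{V_n^*S}\le\norm{P_n^\perp S}$. Also $\norm{W_n^*T}\le\norm{Q_n^\perp T}$. Thus the $E$-orthonormal sequence $(W_n)$ escapes $U\cR+\cS$.

Set $L:=\sum_nL_n$. Then $L\vee R\precsim\infty E\sim E$ by Proposition~\ref{prop:cmp}\,\ref{c:sup}. Suppose that $x\in U\cR\cap\cS$ and $(L\vee R)x=0$. Then $x=U^*x\in\cR\cap\cS$ and $Rx=0$, so $x=0$. Hence $G\precsim L\vee R\precsim E$ for all $G\in\cP(U\cR\cap\cS)$. By Proposition~\ref{prop:cmp}\,\ref{c:up} the projection onto $\clos{U\cR\cap\cS}$ is subequivalent to $E$.

Now Lemma~\ref{lem:proj} shows that the pair $(U\cR,\cS)$ satisfies Condition~\ref{l:proj} in Proposition~\ref{prop:local}. So $I$ is in the closure of $\cG(U\cR,\cS)=\cG(\cR,\cS)U^*$.
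\end{proof}

We are now able to prove the main result.

\begin{theorem}\label{thm:main}
Let $\cM$ be any von Neumann algebra and let $\cR$ and $\cS$ be $\cM$-ranges.
\begin{alenum}
\item\label{m:ex} There is a unitary $U\in\cM$ with $U\cR\cap\cS=\{0\}$ if and only if
\[
  P\precsim Q^\perp\quad\text{and}\quad Q\precsim P^\perp\qquad\text{for all $P\in\cP(\cR)$ and $Q\in\cP(\cS)$.}
\]
\item\label{m:dist} Suppose that this holds, and let $V\in\cU$. Let $\Theta$ be the infimum of all $\theta\in(0,\frac\pi2]$ such that $(VPV^*,Q)$ is $\theta$-balanced for all $P\in\cP(\cR)$ and $Q\in\cP(\cS)$. Then
\[
  \dist\bigl(V,\cG(\cR,\cS)\bigr)=2\sin\frac\Theta2\le\sqrt2.
\]
\end{alenum}
If $(P_n)$ exhausts $\cR$ and $(Q_n)$ exhausts $\cS$, then in both statements it suffices to consider the pairs $(P,Q)=(P_n,Q_n)$. Moreover, for all $V\in\cU$,
\begin{equation}\label{eq:limit}
  \dist\bigl(V,\cG(\cR,\cS)\bigr)=\lim_{n\to\infty}\dist\bigl(V,\cG(P_nH,Q_nH)\bigr)\in[0,\sqrt2]\cup\{\infty\}.
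\end{equation}
\end{theorem}
\begin{proof}
Note that $\cG(\cR,\cS)\subset\cG(PH,QH)$ for all $P\in\cP(\cR)$ and $Q\in\cP(\cS)$. So the condition in~\ref{m:ex} is necessary by Lemma~\ref{lem:nec}. If it holds for the pairs $(P_n,Q_n)$, then $\cG(\cR,\cS)\ne\emptyset$ by Proposition~\ref{prop:suff} with $\theta=\frac\pi2$. This proves~\ref{m:ex}, and also~\eqref{eq:limit} in the case $\cG(\cR,\cS)=\emptyset$.

Now suppose that $\cG(\cR,\cS)\ne\emptyset$. Replacing $\cR$ by $V\cR$ we may assume that $V=I$. Let $d$ be the left-hand side of~\eqref{eq:limit}, and let $d'\le d$ be the limit of the increasing sequence on the right. Define $\Theta'$ like $\Theta$, but using only the pairs $(P_n,Q_n)$. Then $\Theta'\le\Theta\le\frac\pi2$. Proposition~\ref{prop:suff} gives $d\le2\sin(\Theta'/2)$. Lemma~\ref{lem:nec} gives $2\sin(\Theta/2)\le d$ and $2\sin(\Theta'/2)\le d'$. So all these numbers are equal.
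\end{proof}

If $\cM=\Linop(H)$, then $P\precsim Q$ means $\dim PH\le\dim QH$. So the next corollary contains both Theorem~\ref{thm:ES} and Schm\"udgen's theorem.

\begin{corollary}\label{cor:one}
For an $\cM$-range $\cR$ the following are equivalent:
\begin{romanenum}
\item There is a $U\in\cU$ with $U\cR\cap\cR=\{0\}$.
\item $P\precsim P^\perp$ for all $P\in\cP(\cR)$.
\item There is a projection $\Pi\in\cM$ with $\Pi H\cap\cR=\Pi^\perp H\cap\cR=\{0\}$.
\end{romanenum}
In this case $U$ can be chosen self-adjoint, and it can also be chosen arbitrarily close to $I$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:nec} shows that (i) implies (ii). Assume (ii), let $(P_n)$ exhaust $\cR$ and let $F,G\in\cP(\cR)$. For large $n$ one has $\norm{P_n^\perp F}<1$ and $\norm{GP_n^\perp}<1$, and then $F\precsim P_n\precsim P_n^\perp\precsim G^\perp$. So (iii) holds by Proposition~\ref{prop:local}. If (iii) holds, then $U=e^{it\Pi}$ works for all $t\in(0,\pi]$ by the same proposition.
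\end{proof}

For domains the criterion becomes a spectral condition on each operator separately.

\begin{corollary}\label{cor:domains}
Let $A$ and $B$ be closed densely defined operators affiliated with $\cM$. There is a $U\in\cU$ with $D(U^*AU)\cap D(B)=\{0\}$ if and only if
\begin{equation}\label{eq:tails}
  \one_{(n,\infty)}(\abs A)\sim I\sim\one_{(n,\infty)}(\abs B)\qquad\text{for all }n\in\NN.
\end{equation}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}\,\ref{m:ex} with $P_n=\one_{[0,n]}(\abs A)$ and $Q_n=\one_{[0,n]}(\abs B)$. Both sequences increase to $I$. By Proposition~\ref{prop:cmp}\,\ref{c:up} one has $P_m\precsim Q_n^\perp$ for all $m$ if and only if $Q_n^\perp\sim I$. The same holds with the roles exchanged.
\end{proof}

\begin{remark}
In a $\sigma$-finite factor all infinite projections are equivalent to $I$. So in a $\sigma$-finite factor of type I$_\infty$ or III Condition~\eqref{eq:tails} says that $A$ and $B$ are unbounded. In a $\sigma$-finite factor of type II$_\infty$ it says that neither of them is measurable with respect to the trace. If $\cM$ has a nonzero finite summand, then it never holds.
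\end{remark}

\section{Distance and density}\label{sec:dens}

We first evaluate the distance formula for domains. For $X\in\cM$ set
\[
  \norm X_e:=\inf\{\lambda\ge0:\one_{(\lambda,\infty)}(\abs X)\text{ is finite}\}.
\]
This is the essential norm if $\cM=\Linop(H)$, and it is the operator norm if $\cM$ is of type III.

\begin{theorem}\label{thm:explicit}
Let $\cM$ be a $\sigma$-finite factor, let $A$ and $B$ be as in Corollary~\ref{cor:domains} and suppose that~\eqref{eq:tails} holds. Let $V\in\cU$ and set $\gamma:=\inf_n\norm{\one_{(n,\infty)}(\abs B)\,V\,\one_{(n,\infty)}(\abs A)}_e$. Then
\[
  \dist\bigl(V,\cG(D(A),D(B))\bigr)=\sqrt{2-2\gamma}.
\]
If $\cM=\Linop(H)$, then $\norm\cdot_e$ may be replaced by the operator norm, so that~\eqref{eq:classical} holds.
\end{theorem}
\begin{proof}
Replacing $A$ by $VAV^*$ we may assume that $V=I$. Let $P_n$ and $Q_n$ be as in the previous proof. For $\theta\in(0,\frac\pi2)$ one has
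\[
  Q_n^\perp\wt P_n^\perp\sim P_n^\perp\wt Q_n^\perp=\one_{[\cos\theta,1]}(\abs{Q_n^\perp P_n^\perp}).
\]
If $\cos\theta<\gamma$, then these projections are infinite, hence equivalent to $I$, for all $n$. So all pairs $(P_n,Q_n)$ are $\theta$-balanced. If $\cos\theta>\gamma$, then they are finite for some $n$. In this case not all pairs are $\theta$-balanced, since otherwise Lemma~\ref{lem:finite} would give $I\precsim0$. Hence $\Theta=\arccos\gamma$ in Theorem~\ref{thm:main}.

If $\cM=\Linop(H)$, $K$ is compact and $m\ge n$, then $\norm{Q_m^\perp P_m^\perp}\le\norm{Q_n^\perp P_n^\perp+K}+\norm{Q_m^\perp K}$. The last term tends to $0$ as $m\to\infty$. This proves the final assertion.
\end{proof}

\begin{example}
Let $H=\ell^2(\NN)\otimes\CC^2$ and $\cM=\Linop(H)$. Let $N$ be the self-adjoint operator in $\ell^2(\NN)$ with $Ne_n=ne_n$. Let $p$ and $q$ be the projections onto two lines in $\CC^2$ at an angle $\theta\in[0,\frac\pi2]$. The self-adjoint operators $A=N\otimes p$ and $B=N\otimes q$ are unitarily equivalent, and $\gamma=\cos\theta$ for $V=I$. So every number in $[0,\sqrt2]$ occurs as the distance in~\eqref{eq:classical}.
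\end{example}

Although all intermediate distances occur, the largest one can only take the extreme values. The first part of the next theorem removes the compactness assumption from Israel's result for the strong topology.

\begin{theorem}\label{thm:dense}
Let $\cR$ and $\cS$ be $\cM$-ranges and suppose that $\cG:=\cG(\cR,\cS)$ is not empty.
\begin{alenum}
\item\label{d:strong} The set $\cG$ is dense in $\cU$ for the strong operator topology. If $\cM$ is $\sigma$-finite, then it is also a $G_\delta$ set for this topology.
\item\label{d:norm} Either $\cG$ is norm dense in $\cU$, or $\max_{V\in\cU}\dist(V,\cG)=\sqrt2$.
\end{alenum}
\end{theorem}
\begin{proof}
\ref{d:strong}: Let $V\in\cU$. By Theorem~\ref{thm:main}\,\ref{m:ex} we can apply Proposition~\ref{prop:suff} to $V\cR$ and $\cS$ with $\theta=\frac\pi2$. Then $U_jV\in\clos\cG$ and $U_jV\to V$ strongly. This proves density.

If $\cM$ is $\sigma$-finite, let $\psi$ be a faithful normal state on $M_2(\cM)$. With $X_U$ as in~\eqref{eq:XU} set $Y_U:=X_U^*X_U+(s(S)^\perp\oplus s(T)^\perp)$. Then $U\in\cG$ if and only if $Y_U$ is injective. The functions $f_n(U):=\psi((I+nY_U)^{-1})$ are strongly continuous on $\cU$, and they decrease to $\psi(\one_{\{0\}}(Y_U))$. Hence $\cG=\bigcap_k\bigcup_n\{f_n<1/k\}$.

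\ref{d:norm}: Suppose that $V_0\in\cU\setminus\clos\cG$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:angle}\,\ref{a:sym} there are $\theta\in(0,\frac\pi2)$, $P\in\cP(V_0\cR)$ and $Q\in\cP(\cS)$ such that $Q\wt P\not\precsim Q^\perp\wt P^\perp$. Set
\[
  P':=Q\wt P+(Q^\perp-Q^\perp\wt P^\perp),\quad\text{so that}\quad
  P'^\perp=(Q-Q\wt P)+Q^\perp\wt P^\perp.
\]
Lemma~\ref{lem:angle}\,\ref{a:sym} and~\ref{a:large} give $P'\sim P$ and $P'^\perp\sim P^\perp$. So $P'=VPV^*$ for some $V\in\cU$. The projections $P'$ and $Q$ commute. Hence for every $\eta<\frac\pi2$ one has
\[
  P'\wedge_\eta Q=P'Q=Q\wt P\qquad\text{and}\qquad Q^\perp\wedge_\eta P'^\perp=Q^\perp P'^\perp=Q^\perp\wt P^\perp,
\]
and $(P',Q)$ is not $\eta$-balanced. Therefore $\dist(VV_0,\cG)=\sqrt2$ by Theorem~\ref{thm:main}.
\end{proof}

For one range in a factor it is easy to tell which alternative occurs.

\begin{corollary}\label{cor:dense}
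Let $\cM$ be an infinite factor and $\cR$ an $\cM$-range. Then $\cG(\cR,\cR)$ is norm dense in $\cU$ if and only if no projection in $\cP(\cR)$ is equivalent to $I$.
\end{corollary}
\begin{proof}
Suppose that no projection in $\cP(\cR)$ is equivalent to $I$. Let $V\in\cU$, $P\in\cP(V\cR)$ and $Q\in\cP(\cR)$. Then $P^\perp\sim I$ by Proposition~\ref{prop:cmp}\,\ref{c:inf}. Since $P^\perp-P^\perp\wedge Q^\perp\precsim Q$, the same proposition gives $P^\perp\wedge Q^\perp\sim I$. So $(P,Q)$ is $\theta$-balanced for all $\theta$, and $V\in\clos{\cG(\cR,\cR)}$ by Theorem~\ref{thm:main}.

Conversely, suppose that $P\in\cP(\cR)$ and $P\sim I$. We may assume that $\cG(\cR,\cR)\ne\emptyset$, and then $P^\perp\sim I$. Write $P=P_1+P_2$ with $P_1\sim P_2\sim I$, and choose $V\in\cU$ with $VPV^*=P^\perp+P_1$. For all $\theta<\frac\pi2$ one has $VPV^*\wt P=P_1\neq0$ and $P^\perp\wt VP^\perp V^*=0$. So $\dist(V,\cG(\cR,\cR))=\sqrt2$.
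\end{proof}

If $\cM=\Linop(H)$ with $H$ infinite-dimensional, then the condition says that every closed subspace of $\cR$ has dimension less than $\dim H$. Its sufficiency is then covered by~\cite[Corollary~5.4]{ES16}. Its necessity shows that the failure of density in~\cite[Example~5.6]{ES16} occurs for all other ranges. In particular, if $H$ is separable, then $\cG(\cR,\cR)$ is norm dense only if $\cR$ is the range of a compact operator.

\section{Countable families}\label{sec:fam}

We close with the extension of Theorem~\ref{thm:main}\,\ref{m:ex} to more than two ranges.

\begin{theorem}
Let $J=\{1,\dots,m\}$ or $J=\NN$, and let $(\cR_i)_{i\in J}$ be $\cM$-ranges. The following are equivalent:
\begin{romanenum}
\item There are $U_i\in\cU$ such that the algebraic sum $\sum_{i\in J}U_i\cR_i$ is direct.
\item Whenever $P_j\in\cP(\cR_j)$ for all $j\in J$, and only finitely many $P_j$ are nonzero, one has $\bigoplus_{j\ne i}P_j\precsim P_i^\perp$ for all $i\in J$.
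\end{romanenum}
\end{theorem}
\begin{proof}
If (i) holds, then $(x_j)_{j\ne i}\mapsto P_i^\perp U_i^*\sum_{j\ne i}U_jx_j$ is injective on $\bigoplus_{j\ne i}P_jH$. This gives (ii).

Assume (ii). Let $(P_{i,n})_n$ exhaust $\cR_i$, let $R_i$ be the projection onto $\clos{\cR_i}$ and set $D_i:=\bigoplus_{j\ne i}R_j$. Then $D_i\precsim P_{i,n}^\perp$ for all $i$ and $n$ by Proposition~\ref{prop:cmp}\,\ref{c:up}. As in Remark~\ref{rem:central} we distinguish two cases.

\textit{Case 1:} Some $P_{i,n}^\perp$ is finite.\\
Then $D_i$ is finite and $D_i\precsim R_i^\perp$ by Proposition~\ref{prop:cmp}\,\ref{c:down}. So the $R_j$ with $j\ne i$ are equivalent, and hence unitarily equivalent, to pairwise orthogonal subprojections of $R_i^\perp$. This gives (i).

\textit{Case 2:} All $P_{i,n}^\perp$ are properly infinite.\\
Then $\infty D_i\precsim P_{i,n}^\perp$. Compare $\infty D_i$ with $\infty R_i$ for each $i$. On a central summand where $\infty D_i\precsim\infty R_i$ for some $i$, one has $\infty D_i\precsim\infty D_j$ for all $j$. On a summand where $\infty R_j\precsim\infty D_j$ for all $j$, one has $\infty D_1\precsim\infty D_j\oplus\infty R_j\precsim\infty D_j$ for all $j$. So after a further central decomposition and a relabelling we may assume that $\infty D_1\precsim P_{i,n}^\perp$ for all $i$ and $n$. Let $E\in\cM$ be a projection with $E\sim\infty D_1$. Then $R_j\precsim E$ for all $j\ge2$.

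By Proposition~\ref{prop:orth} there are $V_{i,n}\in\cM$ with pairwise orthogonal ranges such that $V_{i,n}^*V_{i,n}=E$ and $P_{i,n}V_{i,n}=0$. Set $W_n:=V_{1,n}$. For $i\ge2$ the unitary $I-\sum_n(V_{i,n}-W_n)(V_{i,n}-W_n)^*$ sends $V_{i,n}$ to $W_n$ for all $n$. Replacing $\cR_i$ by its image under this unitary, we may assume that $(W_n)$ escapes every $\cR_i$.

Choose disjoint infinite sets $N_j\subset\NN$, and for $j\ge2$ set
\[
  K_j:=\bigoplus_{n\in N_j}W_nH\qquad\text{and}\qquad\cT_j:=\sum_{i\le j}\cR_i+\sum_{2\le i<j}K_i.
\]
Then $(W_n)_{n\in N_j}$ escapes $\cT_j$. Lemma~\ref{lem:proj} gives a projection $\Pi_j$ with $\Pi_jH\cap\cT_j=\{0\}$, $\Pi_j^\perp H\cap\cR_j=\{0\}$ and $\Pi_jH\subset\cR_j+K_j$. Set $U_1:=I$ and $U_j:=I-2\Pi_j$. Then $U_j\cR_j\cap\cT_j=\{0\}$ by the last assertion of Proposition~\ref{prop:local}, whereas $U_i\cR_i\subset\cT_j$ for all $i<j$. So the sum is direct.
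\end{proof}

\end{document}
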